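\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\bsF}{\boldsymbol{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Cl}{Cl}

\title[Strict closedness and Clifford $v$-regularity]{Strict closedness and Clifford $v$-regularity:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isobe proved that a Noetherian domain with Serre's condition $(S_2)$ is strictly closed exactly when its $v$-class semigroup is Clifford, and identified the constituent groups of this semigroup.
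We give a short proof of the full theorem that makes no use of Arf rings.
One direction rests on a single identity in a tensor product, and the other on Gaussian elimination.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of Isobe's theorem \cite[Theorem A]{I} on the $v$-class semigroup of a strictly closed domain.
Let $R$ be a Noetherian domain with field of fractions $K$ and integral closure $\ol R$.
Following Lipman \cite{L}, we put
\[
R^*=\{\alpha\in\ol R\mid \alpha\otimes1=1\otimes\alpha\text{ in }\ol R\otimes_R\ol R\}
\]
and call $R$ \emph{strictly closed} when $R^*=R$.
For semi-local rings of dimension one, this condition has been studied through the Arf property.
It implies that property by \cite[Proposition 4.5]{L}.
The converse was proved for rings containing a field in \cite[Theorem 4.6]{L}, and in general, some fifty years later, in \cite[Theorem 4.4]{C}.
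The divisorial ideals of Arf rings were described by Isobe and Kumashiro \cite{IK}; see also \cite{D}.

We use the notation of \cite{I}.
Thus $\bsF(R)$ is the set of nonzero finitely generated $R$-submodules of $K$, colons are taken in $K$, and $X^{v_R}=R:(R:X)$, which we shorten to $X^v$.
The \emph{divisorial} fractional ideals, those with $X=X^v$, form the set $\bsF^v(R)$.
The rings between $R$ and $K$ that belong to $\bsF^v(R)$ form the set $\B^v(R)$.
We write $[X]=\{aX\mid a\in K^\times\}$ for the isomorphism class of $X\in\bsF^v(R)$.
With the multiplication $[X][Y]=[(XY)^v]$, these classes make up the \emph{$v$-class semigroup} $\calS^v(R)$.
When $\calS^v(R)$ is a disjoint union of groups, $R$ is called \emph{Clifford $v$-regular}.
Finally,
\[
\Inv^v(R)=\{X\in\bsF^v(R)\mid (X(R:X))^v=R\}
\]
is the group of \emph{$v$-invertible} fractional ideals, with product $(XY)^v$.
Its quotient by the principal fractional ideals is the \emph{$v$-class group} $\Cl^v(R)$.

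The result to be proved is the following.

\begin{thma}[Isobe; Theorem \ref{main}]
For a Noetherian domain $R$ with Serre's condition $(S_2)$, the three conditions below are equivalent.
\begin{enumerate}[$(1)$]
\item $R=R^*$.
\item $R$ is Clifford $v$-regular.
\item Each nonzero divisorial ideal $I$ of $R$ belongs to $\Inv^v(I:I)$.
\end{enumerate}
Under these conditions, $\calS^v(R)$ is the disjoint union of the sets
\[
\calS^v_A(R)=\{[I]\in\calS^v(R)\mid I:I=A\}\qquad(A\in\B^v(R)),
\]
and each $\calS^v_A(R)$ is a group with identity $[A]$, naturally isomorphic to $\Cl^v(A)$.
\end{thma}

Conditions of type (2) and (3) were compared in \cite{KMN,GP,GP2}, and the difficulty of the theorem lies in linking them to (1).
The proof in \cite{I}, the only earlier one we know, makes this link through Arf rings.
It uses Lipman's characterization of these rings \cite[Theorem 2.2]{L}, the equivalence with strict closedness recalled above, and the description of their divisorial ideals \cite[Theorem 3.5]{IK}.
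It also needs a further characterization of Arf rings by divisorial ideals.

We use none of these results.
Their place is taken by two computations with the divisorial ideals themselves.
The first, Proposition \ref{forward}, inserts an element of the dual ideal into the tensor identity behind \cite[Proposition 4.5]{L}.
The second, Proposition \ref{elim}, applies Gaussian elimination to a matrix expression for an element of $R^*$.
It is carried out over $R$ itself, with no localization, blowing up, or condition on residue fields.
Apart from basic commutative algebra, the only result we quote is the existence of principal reductions in a one-dimensional local ring with infinite residue field.

Section \ref{sec:basic} lists the rules of the $v$-operation and recalls the notion of $v$-stability.
Section \ref{sec:strict} contains the two computations, which show that strict closedness amounts to $v$-stability.
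Theorem A is deduced in Section \ref{sec:clifford}.

\section{Preliminaries on divisorial ideals}\label{sec:basic}

In this section, we fix the elementary facts used later.
From now on $R$ is a Noetherian domain, and $(S_2)$ is assumed only where it is stated.

\begin{rem}[{cf.\ \cite[\S\S32, 34]{G}}]\label{rules}
Let $X,Y,Z\in\bsF(R)$. We use the following standard rules freely.
\begin{enumerate}[$(1)$]
\item The map $X\mapsto X^v$ is a closure operation, and $R:X=R:X^v$ is divisorial.
Also, $(XY^v)^v=(XY)^v$ and $(X:Y):Z=X:YZ$.
\item If $X$ is divisorial, then $X:Y=R:(R:X)Y$.
Hence $X:Y$ is divisorial and equals $X:Y^v$.
In particular, $X:X\in\B^v(R)$.
\item Every $A\in\B^v(R)$ is a Noetherian subring of $\ol R$.
Moreover $\bsF^v(A)\subseteq\bsF^v(R)$, by (2) applied to $X=A:(A:X)$.
\item If $S\supseteq R$ is a domain that is flat over $R$, then $(X:Y)S=XS:YS$ in the field of fractions of $S$.
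Indeed, $X:Y$ is a finite intersection of modules $y^{-1}X$.
\end{enumerate}
\end{rem}

Serre's condition enters only through the next well-known lemma.

\begin{lem}\label{S2}
Assume that $R$ satisfies $(S_2)$.
If $X,Y\in\bsF(R)$ and $X_P=Y_P$ for all primes $P$ of height one, then $X^v=Y^v$.
\end{lem}

\begin{proof}
For $0\ne a\in R$, the associated primes of $R/aR$ have height one by $(S_2)$.
So an element of $R$ that lies in $aR_P$ for all $P$ of height one lies in $aR$.
This means that $R=\bigcap_PR_P$.
Hence $R:X=\bigcap_P(R_P:X_P)=\bigcap_P(R_P:Y_P)=R:Y$.
\end{proof}

\begin{dfn}[\cite{GP}]
For $I\in\bsF^v(R)$ and $A=I:I$, consider the ideal
\[
T(I)=I(A:I)=I(I:I^2)
\]
of $A$. We call $I$ \emph{$v$-stable} if $T(I)^v=A$.
We call $R$ \emph{$v$-stable} if every $I\in\bsF^v(R)$ is $v$-stable.
\end{dfn}

Both $A$ and $T(I)$ depend only on $[I]$, so it is enough to test ideals $I\subseteq R$.

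\section{Strict closedness and $v$-stability}\label{sec:strict}

In this section, we prove that a domain with $(S_2)$ is strictly closed if and only if it is $v$-stable.

We need the following theorem of Northcott and Rees; see \cite[Proposition 8.3.7, Corollary 8.3.9]{HS}.
Let $S$ be a one-dimensional Noetherian local domain with infinite residue field, and let $J\neq0$ be an ideal of $S$.
Then $J^{n+1}=aJ^n$ for some $a\in J$ and $n\ge0$.
In particular, $a^{-1}J\subseteq J^n:J^n\subseteq\ol S$.

\begin{prop}\label{forward}
If $R$ satisfies $(S_2)$ and $R=R^*$, then $R$ is $v$-stable.
\end{prop}

\begin{proof}
Let $I\subseteq R$ be a nonzero divisorial ideal, and put $A=I:I$ and $T=T(I)$.
By Lemma \ref{S2}, it suffices to prove $T_P=A_P$ for each prime $P$ of height one.

Let $t$ be an indeterminate and put $S=R[t]_{PR[t]}$.
This is a one-dimensional Noetherian local domain with infinite residue field, faithfully flat over $R_P$.
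Integral closure commutes with polynomial extension and with localization, so $\ol S=S\otimes_R\ol R$.
Tensoring the exact sequence
\[
0\longrightarrow R\longrightarrow\ol R\xrightarrow{\ \alpha\mapsto\alpha\otimes1-1\otimes\alpha\ }\ol R\otimes_R\ol R
\]
with $S$ therefore gives $S=S^*$.
The ideal $J=IS$ is divisorial over $S$ by Remark \ref{rules} (4).
Choose $0\neq a\in J$ with $a^{-1}J\subseteq\ol S$.

Let $y,z\in J$ and $c\in S:J$.
The elements $cz$, $ca$, $cy$ lie in $S$, so they can be moved across the tensor sign in $\ol S\otimes_S\ol S$.
Moving them in this order, we get
\[
\frac{cyz}{a}\otimes1=\frac ya\otimes cz=\frac ya\otimes ca\cdot\frac za=cy\otimes\frac za=1\otimes\frac{cyz}{a}.
\]
Hence $cyz/a\in S^*=S$.
This proves $a^{-1}J^2\subseteq S:(S:J)=J$, so that
\[
1=a\cdot a^{-1}\in J(J:J^2)=TS.
\]
Thus $TS=AS$, and $T_P=A_P$ by faithful flatness.
\end{proof}

For the converse, we first express the elements of $R^*$ by matrices.
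This is a case of the zigzag lemma of Silver, Mazet, and Isbell, and we include its proof.

\begin{lem}[cf.\ \cite{Si,M,Isb}]\label{zigzag}
Every $\alpha\in R^*$ can be written as $\alpha=uMw$, where $u$ is a row vector over $\ol R$, $w$ is a column vector over $\ol R$, and $M$ is a matrix such that $M$, $uM$, and $Mw$ have entries in $R$.
\end{lem}

\begin{proof}
Let $\alpha'$ be the class of $\alpha$ in $\ol R/R$.
Since $1\otimes\alpha=\alpha\otimes1$, we have $1\otimes\alpha'=0$ in $\ol R\otimes_R(\ol R/R)$.
Tensor products commute with direct limits, so $1\otimes\alpha'=0$ already in $\ol R\otimes_RN$ for some finitely generated submodule $N\subseteq\ol R/R$ containing $\alpha'$.

Choose a column $w$ over $\ol R$, with entries $w_1=\alpha,w_2,\dots,w_n$, whose classes generate $N$.
Let $M$ be a matrix over $R$ whose rows generate the relations among these classes.
Then $Mw$ has entries in $R$.
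By right exactness, $\ol R\otimes_RN$ is the quotient of $\ol R^{\,n}$ by the $\ol R$-span of the rows of $M$, and $1\otimes\alpha'$ is the class of $(1,0,\dots,0)$.
Hence $(1,0,\dots,0)=uM$ for some row $u$ over $\ol R$, and $uMw=w_1=\alpha$.
\end{proof}

\begin{prop}\label{elim}
Assume that $R$ is $v$-stable.
Let $M$ be a matrix over $K$, and let $u$ and $w$ be a row and a column over $\ol R$ of matching sizes.
If $I\in\bsF^v(R)$ contains the entries of $M$, $uM$, and $Mw$, then $uMw\in I$.
\end{prop}

\begin{proof}
We use induction on the number of nonzero rows of $M$, for all $I$ at once.
The case $M=0$ is trivial, so let $M\ne0$ and put $\alpha=uMw$.
Let $C$ be the $R$-module generated by the entries of $M$, and let $X$ be the one generated by the entries of $M$, $uM$, and $Mw$.
Since $X^v\subseteq I$, we may assume that $I=X^v$.
Put $A=I:I$ and $L=A:I=I:I^2$.
We will show that
\[
\alpha\,CL\subseteq I\qquad\text{and}\qquad(CL)^v=A.
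\]
Together these give $\alpha\in I:CL=I:(CL)^v=I:A=I$.

For the inclusion, let $c\in L$ and let $m$ be a nonzero entry of $M$.
Let $p$ be the column and $q$ the row of $M$ through this entry, and put
\[
M'=c\,(mM-pq).
\]
The row through $m$ becomes zero in $M'$, and zero rows of $M$ stay zero.
So $M'$ has fewer nonzero rows than $M$.
Now $up$ is an entry of $uM$ and $qw$ is an entry of $Mw$, so both lie in $I$.
Consequently, the entries of
\[
M',\qquad uM'=c\,\bigl(m\,uM-(up)q\bigr),\qquad M'w=c\,\bigl(m\,Mw-p(qw)\bigr)
\]
lie in $cI^2\subseteq I$.
By induction $uM'w\in I$, and hence
\[
cm\alpha=uM'w+c\,(up)(qw)\in I.
\]
This proves $\alpha\,CL\subseteq I$.

For the equality, note that $CL\subseteq XL$ are ideals of $A$.
Since $u$ and $w$ have entries in $\ol R$, we have $XL\subseteq CL\ol R$.
By lying over for $A\subseteq\ol R$, every prime of $A$ containing $CL$ contains $XL$.
Thus $(XL)^r\subseteq CL\subseteq A$ for some $r\ge1$.
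On the other hand, $(XL)^v=(IL)^v=A$ by $v$-stability, so $((XL)^r)^v=A$.
Therefore $(CL)^v=A$.
\end{proof}

Lemma \ref{zigzag} and the case $I=R$ of Proposition \ref{elim} give the converse of Proposition \ref{forward}.

\begin{cor}\label{backward}
If $R$ is $v$-stable, then $R=R^*$.\qed
\end{cor}

\begin{rem}
For $c=1$, the tensor identity in Proposition \ref{forward} is the argument of Zariski and Lipman that a strictly closed ring contains $yz/a$ \cite[Proposition 4.5]{L}.
Letting $c$ range over $S:J$ is what reaches divisorial ideals without passing through integrally closed ideals and trace ideals.
The enlargement of the residue field is a standard device, also used in \cite[\S3]{IK}.
Presentation matrices were used to bound $R^*$ from above in \cite[Theorem 2.6]{EGI}, and the proof of Lemma \ref{zigzag} is close to the proof given there.
The passage from $M$ to $mM-pq$ is the classical pivot step; we have not seen it applied to strict closures before.
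\end{rem}

\section{Clifford $v$-regularity and the constituent groups}\label{sec:clifford}

In this section, we prove Theorem A, with $v$-stability added as a fourth condition.

\begin{thm}\label{main}
If $R$ satisfies $(S_2)$, the four conditions below are equivalent.
\begin{enumerate}[$(1)$]
\item $R=R^*$.
\item $R$ is Clifford $v$-regular.
\item Each nonzero divisorial ideal $I$ of $R$ belongs to $\Inv^v(I:I)$.
\item $R$ is $v$-stable.
\end{enumerate}
Under these conditions,
\[
\calS^v(R)=\bigsqcup_{A\in\B^v(R)}\calS^v_A(R).
\]
Moreover, each $\calS^v_A(R)$ is a group with identity $[A]$, and $X\mapsto[X]$ induces an isomorphism $\Cl^v(A)\cong\calS^v_A(R)$.
\end{thm}

\begin{rem}
The equivalence of (2), (3), and (4) is known; see \cite[Theorem 2.2]{KMN}, \cite{GP,GP2}, and \cite[\S5]{I}.
We prove it for completeness, using the same colon computations as \cite{I}.
Constituent groups were described as class groups of overrings in \cite{KMC}, for domains of Krull type.
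In the present setting, \cite{I} compares the operations $v_R$ and $v_A$ by a second appeal to \cite[Theorem 3.5]{IK}.
Below, the comparison that is needed follows formally from (4).
\end{rem}

\begin{lem}[{cf.\ \cite[\S5]{I}}]\label{dual}
Assume that $R$ satisfies $(S_2)$.
Let $I\in\bsF^v(R)$, $A=I:I$, and $T=T(I)$.
If $A:T=A$, then $I$ is $v$-stable.
\end{lem}

\begin{proof}
Let $P$ be a prime of $R$ of height one.
Then $B=A_P$ is a one-dimensional Noetherian domain with $B:T_P=B$.
Suppose that $T_P$ lies in a maximal ideal $Q$ of $B$, and take $0\ne a\in Q$.
Since $B/aB$ is Artinian, there is $b\in B\setminus aB$ with $bQ\subseteq aB$.
Then $b/a$ lies in $B:T_P$ but not in $B$, which is impossible.
So $T_P=A_P$ for all such $P$, and Lemma \ref{S2} gives $T^v=A$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
$(1)\Leftrightarrow(4)$: This is Proposition \ref{forward} together with Corollary \ref{backward}.

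In the next three implications, let $I\in\bsF^v(R)$, $A=I:I$, and $T=T(I)$.
Clearing denominators shows that (3) holds for ideals if and only if it holds for fractional ideals.

$(2)\Rightarrow(4)$: Since $[I]$ lies in a subgroup of $\calS^v(R)$, we have $[I]=[I]^2[J]$ for some $J$.
After scaling $J$, this reads $I=(I^2J)^v$.
Then $J\subseteq I:I^2$, so $IJ\subseteq T\subseteq A$, and
\[
A\subseteq A:T\subseteq A:IJ=I:I^2J=I:(I^2J)^v=A.
\]
Now apply Lemma \ref{dual}.

$(3)\Rightarrow(4)$: Here $T^{v_A}=A$, so $A:T=A$ and Lemma \ref{dual} applies again.

$(4)\Rightarrow(3)$: From $T^v=A$ we obtain
\[
A:(A:I)=I:T=I:A=I\qquad\text{and}\qquad A:T=A:A=A.
\]
Thus $I$ is divisorial over $A$ and $T^{v_A}=A$.

It remains to derive the description of $\calS^v(R)$ from (3) and (4); this also proves (2).
The ring $X:X$ lies in $\B^v(R)$ and depends only on $[X]$, so the sets $\calS^v_A(R)$ partition $\calS^v(R)$.
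Fix $A\in\B^v(R)$. We claim that
\begin{equation}
\Inv^v(A)=\{X\in\bsF^v(R)\mid X:X=A\}.\tag{$*$}
\end{equation}
The inclusion $\supseteq$ is (3).
Conversely, let $X\in\Inv^v(A)$.
Then $X\in\bsF^v(R)$ by Remark \ref{rules} (3), and
\[
X:X=(A:(A:X)):X=A:X(A:X)=A.
\]

Next we compare the two products.
Let $X,Y\in\Inv^v(A)$, and put $Z=(XY)^v$ and $W=(A:X)(A:Y)$.
Then $AZ\subseteq(AXY)^v=Z$, while $(ZW)^v=(T(X)T(Y))^v=A$ by $(*)$ and (4).
Hence
\[
A\subseteq Z:Z\subseteq A:ZW=A:A=A.
\]
By $(*)$, the module $Z$ is divisorial over $A$, so it contains $(XY)^{v_A}$.
In turn, $(XY)^{v_A}$ is divisorial over $R$, so it contains $Z$.
Therefore $(XY)^{v_A}=(XY)^v$.

It follows that $X\mapsto[X]$ is a multiplicative map from the group $\Inv^v(A)$ onto $\calS^v_A(R)$.
We have $[X]=[Y]$ exactly when $Y=aX$ for some $a\in K^\times$, so its fibers are the cosets of the subgroup of principal fractional ideals of $A$.
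Hence $\calS^v_A(R)$ is a group with identity $[A]$, and the induced map $\Cl^v(A)\to\calS^v_A(R)$ is an isomorphism.
\end{proof}

The same method recovers the strict closedness of the rings that index the decomposition, which \cite[\S4]{I} also obtains from Arf rings.

\begin{cor}
If $R$ satisfies $(S_2)$ and $R=R^*$, then every $A\in\B^v(R)$ is strictly closed.
\end{cor}

\begin{proof}
Let $I\in\bsF^v(A)\subseteq\bsF^v(R)$.
The module $T(I)^{v_A}$ is divisorial over $R$, and $I:I$ is divisorial over $A$.
So Proposition \ref{forward} gives $I:I=T(I)^v\subseteq T(I)^{v_A}\subseteq I:I$.
Thus $A$ is $v$-stable, and Corollary \ref{backward} applies to $A$.
\end{proof}

\end{document}
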